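\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed,enumitem,hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\slashed\partial}
\newcommand{\Dp}{\mathcal D_\phi}
\newcommand{\hZ}{\widehat Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Energy growth for the 3D DKG system]{Sharp logarithmic energy growth for the 3D Dirac--Klein-Gordon system with a massless scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

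\begin{abstract}
We study a massive Dirac field coupled to a massless scalar field in three space dimensions. Dong, Li and Yuan proved that the total energy of small solutions stays bounded for the pseudoscalar coupling, and asked whether this holds for the scalar coupling. We show that it does not. For an open dense set of data the energy of order $k$ is asymptotic to a positive multiple of $(\log t)^k$, for every $k\ge1$ up to the top order, and we compute the constant. The remaining solutions are exactly those whose two asymptotic profiles have equal modulus; they have bounded energy and scatter linearly without loss of derivatives. The scalar field may be arbitrarily large, and mixtures of the two couplings are allowed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}
For $\psi:[2,\infty)\times\R^3\to\C^4$ and a real function $\phi$ we consider
\begin{equation}\label{DKG}
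\left\{\begin{aligned}
&-i\gamma^\mu\partial_\mu\psi+\psi=\phi V\psi,\\
&-\Box\phi=\bar\psi V\psi,
\end{aligned}\right.
\qquad (\psi,\phi,\partial_t\phi)|_{t=2}=(\psi_0,\phi_0,\phi_1).
\end{equation}
Here $\Box=-\partial_t^2+\Delta$ and $\bar\psi=\psi^*\gamma^0$. The $\gamma^\mu$ are the Dirac matrices in the standard representation, so $\{\gamma^\mu,\gamma^\nu\}=-2g^{\mu\nu}$ with $g=\operatorname{diag}(-1,1,1,1)$. With $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$, the coupling is
\[
V=\alpha I_4+i\beta\gamma^5,\qquad \alpha,\beta\in\R,\quad \alpha^2+\beta^2=1 .
\]

Let $L$ stand for any of the six fields $H_a=x_a\partial_t+t\partial_a$ and $\Omega_{ab}=x_a\partial_b-x_b\partial_a$ ($a<b$), and let $Z$ stand for any $L$ or any $\partial_\mu$. We write $Z^I$ and $L^J$ for words in these fields, and put
\[
|f|_k=\sum_{|I|\le k}|Z^If|,\qquad \|f\|=\|f\|_{L^2(\R^3)},\qquad \|f\|_k=\big\||f|_k\big\| .
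\]
The total energy of order $k$ is
\[
E_k(t)=\Big(\sum_{|I|\le k}\|Z^I\psi(t)\|^2+\|\partial Z^I\phi(t)\|^2\Big)^{1/2}.
\]
Dong, Li and Yuan \cite{DLY} examined whether $E_N$ is bounded in time for small data. Two of their cases are of the form \eqref{DKG}.

\smallskip
$\bullet$ \textbf{Case III}: $V=i\gamma^5$. For $N\ge13$ they proved that $E_N$ and $\|\phi\|_N$ are bounded, and that $\psi$ scatters in $H^{N-2}$ \cite[Theorem 1.2]{DLY}.

\smallskip
$\bullet$ \textbf{Case IV}: $V=I_4$. They left the boundedness of the energy open.

\smallskip
We settle Case IV and strengthen the result in Case III.

\subsection{Main results}
Fix an integer $N\ge9$ and a number $K\ge1$. We measure the data by
\begin{align*}
\|\psi_0\|_{\mathsf D}&=\sum_{j\le N}\|\langle x\rangle^N\nabla^j\psi_0\|,\\
\|(\phi_0,\phi_1)\|_{\mathsf W}&=\sum_{j\le N+1}\|\langle x\rangle^{\min(j,N)}\nabla^j\phi_0\|+\sum_{j\le N}\|\langle x\rangle^{\min(j+1,N)}\nabla^j\phi_1\| ,
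\end{align*}
and set $\mathcal U=\{\|\psi_0\|_{\mathsf D}<\epsilon_0,\ \|(\phi_0,\phi_1)\|_{\mathsf W}<K\}$ and $\epsilon=\|\psi_0\|_{\mathsf D}$. Implicit constants depend only on $N$ and $K$ unless we say otherwise. Let $r=|x|$, let $B$ be the open unit ball of $\R^3$, and for $r<t$ let $\rho=\sqrt{t^2-r^2}$. A function on $B$ is also regarded as a function of $v=x/t$.

\begin{theorem}\label{T1}
There is $\epsilon_0=\epsilon_0(N,K)>0$ such that all data in $\mathcal U$ yield a global solution of \eqref{DKG}, and
\begin{gather}
|\psi|\lesssim\epsilon(t+r)^{-3/2},\quad |\phi|\lesssim(t+r)^{-1},\quad \|\psi\|_{H^N}\lesssim\epsilon,\quad\|\partial\phi\|_N\lesssim1,\notag\\
\|\psi(t)\|_k\lesssim\epsilon\,(1+\epsilon^2\log t)^k,\qquad 0\le k\le N.\label{upper}
\end{gather}
There is a free wave $\phi_\ell$ with $\|\partial(\phi-\phi_\ell)\|_{H^N}\to0$. Moreover there are bounded continuous $a_\pm:B\to\C^4$ and a real $U\in C^2(B)$ such that, along each ray $x=tv$ with $v\in B$,
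\begin{equation}\label{profile}
\rho\phi\to\alpha U,\qquad t^{3/2}\psi-\sum_\pm e^{\mp i\vartheta}a_\pm\to0,\qquad \vartheta:=\rho-\alpha^2U\log t .
\end{equation}
\end{theorem}

We call the solution \emph{balanced} if $|a_+|=|a_-|$ on $B$. Write $|LU|^2=\sum_L(LU)^2$.

\begin{theorem}\label{T2}
For the solutions of Theorem~\ref{T1} and every $1\le k\le N$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{E_k(t)}{(\log t)^k}=\alpha^{2k}\Big(\int_B|LU|^{2k}\big(|a_+|^2+|a_-|^2\big)\dd v\Big)^{1/2}.
\end{equation}
Furthermore, the following dichotomy holds.
\begin{enumerate}
\item Suppose that $\alpha\ne0$ and the solution is not balanced. Then the limit \eqref{limit} is positive for every $k$, the norm $\|\phi(t)\|$ is comparable to $t^{1/2}$ for large $t$ (with constants depending on the solution), and $\psi$ does not scatter in $L^2$ to a free Dirac field.
\item Suppose that $\alpha=0$ or the solution is balanced. Then $\|\psi\|_N\lesssim\epsilon$, so $E_N$ is bounded, and $\psi$ scatters in $H^N$ to a free Dirac field. In addition $\|\phi\|_N\lesssim1$ if $\alpha=0$, and $\|\phi\|_{N-1}\lesssim1$ if $V=I_4$.
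\end{enumerate}
\end{theorem}

For $\alpha\neq0$ the first alternative is the typical one. Recall the conserved Hamiltonian
\[
\mathcal H=\int_{\R^3}\Big(\bar\psi(-i\gamma^a\partial_a+1-\phi V)\psi+\tfrac12|\partial\phi|^2\Big)\dd x .
\]

\begin{theorem}\label{T3}
The data whose solution is not balanced form an open dense subset of $\mathcal U$. This subset contains all data in $\mathcal U$ with $\mathcal H<0$.
\end{theorem}

\begin{remark}
For $\alpha=0$ we obtain the energy and scattering statements of \cite[Theorem 1.2]{DLY} with a large scalar field, with $N\ge9$, and with scattering in $H^N$. Our weights differ from those printed there. They are chosen to make the total energy finite at $t=2$; note that $H_a^N\psi$ contains the term $x_a^N\partial_t^N\psi$.
\end{remark}

\begin{remark}
Balanced solutions exist, and some large spinors are covered too, by an idea from \cite{CG,Ba2,CH}. The antiunitary involution $\mathcal C\psi=i\gamma^2(\psi^*)^T$ commutes with $i\gamma^\mu$ and $V$, and anticommutes with $\gamma^0$. Write $\psi=u_1+iu_2$ with $\mathcal Cu_j=u_j$. Each $u_j$ solves the Dirac equation in \eqref{DKG}, and $\bar u_ju_j=\bar u_jVu_j=0$. Thus Majorana data ($u_2=0$) are balanced, by \eqref{D0} below. Also $(su_1+is^{-1}u_2,\phi)$ is a solution for each $s>0$, with comparable energies. So global existence, and the alternative between bounded energy and growth like $(\log t)^k$, hold as soon as $\|u_1(2)\|_{\mathsf D}\|u_2(2)\|_{\mathsf D}<\epsilon_0^2/4$.
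\end{remark}

\begin{remark}
The condition $N\ge9$ is not expected to be optimal. For balanced solutions with $\alpha\neq0$ we do not decide whether the undifferentiated norm $\|\phi\|_N$, which is not part of $E_N$, is bounded. The massless Dirac field of \cite[Theorem 1.1]{DLY} is not considered here.
\end{remark}

\subsection{Discussion of related results}
The pseudoscalar system was first treated by Bachelot \cite{Ba}. The work closest to ours, besides \cite{DLY}, is that of Borges \cite{Bo} on Case IV. For small $\psi$ and small $\phi$, under weaker regularity and decay assumptions than ours, he proves global existence, energy bounds with growth $t^{C\epsilon}$, and modified scattering of the form \eqref{profile}. He derives the equation \eqref{Ueq} for $U$, observes that the phase correction vanishes for balanced profiles, in particular for Majorana data, and constructs solutions with prescribed profiles. We therefore claim no novelty for \eqref{profile} when $\phi$ is small. Our contributions are the bound \eqref{upper}, Theorems~\ref{T2} and~\ref{T3}, and the removal of smallness for $\phi$.

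Logarithmic phases of this kind were found for wave--Klein-Gordon models by Ionescu and Pausader \cite{IP} and by Chen and Lindblad \cite{CL}, and for the Maxwell--Dirac system, see \cite{HIS,ChoLee} and the references there. Dong, Guo and Li \cite{DGL} prove a scattering dichotomy for the 2D Klein-Gordon--Zakharov system, and point to logarithmic energy growth as the expected effect of such couplings in 3D. One large field is allowed in \cite{FWY} for the massive Maxwell--Klein-Gordon system, and in \cite{CDLZ} for the Dirac--Klein-Gordon system with a massive scalar field.

\subsection{Key strategies}
First, a real potential does not contribute to the $L^2$ identity for the Dirac equation. The commuted equations are therefore triangular, and no smallness of $\phi$ is needed. We combine this with Alinhac's ghost weight \cite{Al}, as adapted to spinors in \cite{DW,DLY}, and with Klainerman's ordinary differential equation along rays \cite{Kl,LM}.

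Second, $\bar\psi\psi$ does not see the logarithmic phase. After rescaling it converges at a power rate, while its derivatives grow very slowly. Interpolation then removes all logarithms from the bounds for $\phi$, including at the top order.

Third, we compare $Z^I\psi$ in $L^2$ with an approximate solution. It contains a nonresonant corrector, a device also used in \cite{Bo}. This gives \eqref{limit} without loss of derivatives. Genericity comes from perturbing the solution at a late time and comparing $\mathcal H$ with the radiated energy.

\subsection{Organization}
Section~\ref{S2} collects the linear tools. Sections~\ref{S3}, \ref{S4} and~\ref{S5} prove Theorems~\ref{T1}, \ref{T2} and~\ref{T3}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We put $p=t+r$, $q=\langle t-r\rangle$, $S=t\partial_t+x^a\partial_a$, and
\[
n=N-4,\qquad \delta=\frac1{24N^2},\qquad \kappa=N\delta,\qquad\sigma=\frac\kappa2 .
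\]
Note that $2(n-1)+1\ge N$. Let $\ds=\gamma^\mu\partial_\mu$, $\Dp=-i\ds+1-\phi V$, $G=\bar\psi V\psi$ and $D=\bar\psi\psi$.

The modified fields $\hZ$ of \cite{Ba} are $\partial_\mu$, $H_a-\frac12\gamma^0\gamma^a$ and $\Omega_{ab}-\frac12\gamma^a\gamma^b$. They commute with $\ds$ and $V$, and $|Z^If-\hZ^If|\lesssim|f|_{|I|-1}$. For a solution of \eqref{DKG},
\begin{equation}\label{comm}
\Dp\hZ^I\psi=\sum_{|I_1|\ge1}(Z^{I_1}\phi)V\hZ^{I_2}\psi ,
\end{equation}
where the sum is over the splittings of $I$ into two complementary subwords. Applying $i\ds+1$ to the Dirac equation gives
\begin{equation}\label{KG}
(-\Box+1-2\alpha\phi)\psi=i(\ds\phi)V\psi-\phi^2\psi .
\end{equation}

With $\slashed x=t\gamma^0-x_a\gamma^a$ and $x^0=t$ we have
\begin{equation}\label{xd}
\slashed x\ds=S+\mathcal L,\qquad \mathcal L=\gamma^0\gamma^aH_a-\sum_{a<b}\gamma^a\gamma^b\Omega_{ab},\qquad\{\gamma^\mu,\slashed x\}=2x^\mu .
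\end{equation}
For $r<t$ let $\lambda=t/\rho$, $\partial_\rho=\rho^{-1}S$, $\Lambda=\ds\rho=\slashed x/\rho$ and $P_\pm=\frac12(1\pm\Lambda)$. Then $\lambda$ and $\Lambda$ depend only on $v$, $\Lambda^2=1$, and
\begin{equation}\label{box}
-\Box=\partial_\rho^2+\frac3\rho\partial_\rho-\frac1{\rho^2}\Delta_H,\qquad\Delta_H=\sum_aH_a^2-\sum_{a<b}\Omega_{ab}^2 .
\end{equation}

\subsection{Basic estimates}
We use two standard facts \cite{So}. One has $q|\partial f|\lesssim|Sf|+|f|_1$. If the word $I$ contains a translation, then $|Z^If|\lesssim|\partial f|_{|I|-1}$. The next lemma is a variant of an inequality of Georgiev \cite{Ge}.

\begin{lemma}\label{Sob}
For $t\ge2$ we have $|f|\lesssim\min(r^{-1},p^{-3/4})\|f\|_2$.
\end{lemma}

\begin{proof}
The bound $\langle r\rangle^{-1}\|f\|_2$ is standard, so consider a point with $|x|=r_0\le t/2$. Let $R=\max(r_0,t^{1/2})$. The identity $t\partial_a=H_a-x_a\partial_t$ gives $(t/R)^j|\nabla^jf|\lesssim|f|_j$ for $j\le2$ and $r\le3R$. If $r_0\le t^{1/2}$, apply the rescaled embedding $H^2\subset L^\infty$ on a ball of radius $t^{1/2}$. Otherwise apply it on the shell $|r-r_0|\le t/(2r_0)$, with the fields $(t/r_0)\partial_r$ and $\Omega_{ab}$. Both sets have volume $\gtrsim t^{3/2}$.
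\end{proof}

\begin{lemma}\label{Int}
Let $f$ have compact support in $\R^{1+3}$, and let $A_j=\max_{|J|=j}\|L^Jf\|_Y$, where $Y$ is $L^2(\R^{1+3})$ or $L^\infty(\R^{1+3})$. Then $A_j\lesssim A_0^{1-j/k}A_k^{j/k}$ for $j\le k\le N$.
\end{lemma}

\begin{proof}
We have $A_j^2\lesssim A_{j-1}A_{j+1}$. In $L^2$ this is an integration by parts, as $L$ is divergence free. In $L^\infty$ it is Landau's inequality along the flow of $L$. Now iterate.
\end{proof}

\subsection{Estimates for the linear Dirac equation}
Let $[u]_-=u-(x_a/r)\gamma^0\gamma^au$ and
\[
\|u\|_{X_t}=\sup_{2\le s\le t}\|u(s)\|+\big\|q^{-1/2-\sigma}[u]_-\big\|_{L^2([2,t]\times\R^3)} .
\]

\begin{lemma}\label{Dir}
Let $\phi$ be real. With constants independent of $\phi$, and for $2\le s\le t$,
\begin{gather}
\|u(t)\|\le\|u(s)\|+\int_s^t\|\Dp u\|,\qquad \|u\|_{X_t}^2\lesssim\|u(2)\|^2+\int_2^t\!\!\int|\bar u\,\Dp u|,\label{en}\\
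\int_s^t\!\!\int(\tau q)^{-1/2-\sigma}|\bar u_1Vu_2|\dd x\dd\tau\lesssim s^{-\sigma}\|u_1\|_{X_t}\|u_2\|_{X_t}.\label{short}
\end{gather}
\end{lemma}

\begin{proof}
As $\gamma^0V$ is Hermitian, $\partial_t|u|^2+\partial_a(u^*\gamma^0\gamma^au)=-2\operatorname{Im}(\bar u\,\Dp u)$. Integration gives the first bound. For the second, multiply first by the bounded weight $\exp\int_{-\infty}^{r-t}\langle s\rangle^{-1-2\sigma}\dd s$. This produces the term $\frac12q^{-1-2\sigma}|[u]_-|^2$, times the weight, on the left.

The Hermitian involution $(x_a/r)\gamma^0\gamma^a$ anticommutes with $\gamma^0V$. Hence $|\bar u_1Vu_2|\lesssim|[u_1]_-||u_2|+|u_1||[u_2]_-|$, and \eqref{short} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Estimates for the linear wave equation}
Let $-\Box u=F$ and $\mathcal F(t)=\|u\|+\|Su\|+\sum_L\|Lu\|$. The energy and conformal energy inequalities (see \cite[Section 2]{DLY}) read
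\begin{equation}\label{wave}
\|\partial u(t)\|\le\|\partial u(s)\|+\int_s^t\|F\|,\qquad \mathcal F(t)\lesssim\mathcal F(s)+\int_s^t\|pF\| .
\end{equation}
If $F=0$, they give, together with the Klainerman--Sobolev inequality \cite{So},
\begin{equation}\label{free}
|u|\lesssim p^{-1}q^{-1/2}\sum_{j\le2}\|\langle x\rangle^j\partial^ju(2)\| .
\end{equation}
Let $\mathcal RF$ be the retarded solution of $-\Box u=F$, given by Kirchhoff's formula.

\begin{lemma}\label{Kir}
\begin{enumerate}
\item Let $|a|\le\frac14$. Suppose that $F$ is supported in $t\ge2$, with $|F|\le p^{-3+a}$ for $r\le t$ and $|F|\le p^{-13/4}$ for $r>t$. Then $|\mathcal RF|\lesssim p^{-1}q^a$.
\item If $|F|\le t^{-3}1_{r<t}$, then $|\mathcal RF|\lesssim p^{-1}1_{r\le t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal R$ is positive, we may replace $F$ by its radial majorant. In the coordinates $\xi=t'+r'$, $\zeta=t'-r'$, the formula for radial solutions gives
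\[
r|\mathcal RF(t,r)|\lesssim\int_{|t-r|}^{t+r}\int_{-\xi}^{t-r}\xi|F|\dd\zeta\dd\xi .
\]
In (ii) this is $\lesssim(t-r)_+\int_{|t-r|}^{t+r}\xi^{-2}\dd\xi\lesssim r/p$. In (i) it is
\[
\lesssim\int_{\max(2,|t-r|)}^{t+r}\big((t-r)_+\xi^{-2+a}+\xi^{-5/4}\big)\dd\xi ,
\]
which is $\lesssim q^a$ in general, and $\lesssim rt^{-1+a}$ when $r\le t/2$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

\subsection{Bootstrap assumption}
By the usual weighted energy estimates, \eqref{DKG} is locally well posed in $\mathsf D\times\mathsf W$ in both time directions. A solution continues as long as $\|\psi\|_N+\|\phi\|_N+\|\partial\phi\|_N$ is bounded. Using the equations to compute time derivatives at $t=2$, we find for small $\epsilon_0$ and $j\le N$ that
\[
\|\langle x\rangle^N\partial^j\psi(2)\|\lesssim\epsilon,\qquad \|\langle x\rangle^j\partial^j\phi(2)\|+\|\langle x\rangle^j\partial^{j+1}\phi(2)\|\le C_NK .
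\]
Let $A$ be a large multiple of $K$, the factor depending only on $N$. We assume that on $[2,T)$
\begin{equation}\label{boot}
\left\{\begin{aligned}
&\|\partial\phi\|_N\le A,\\
&\|\phi\|_k+\|S\phi\|_{k-1}\le At^{1/2+k\delta},&&1\le k\le N,\\
&|\phi|_k\le Ap^{-1+k\delta},&&0\le k\le n.
\end{aligned}\right.
\end{equation}
The first two lines alone imply
\begin{equation}\label{dphi}
|\partial\phi|_{N-3}\lesssim\min\big(p^{-1},(tq)^{-9/16}\big),\qquad|S\phi|\lesssim t^{-1/8}.
\end{equation}
Indeed, $q|\partial\phi|_{N-3}\lesssim|S\phi|_{N-3}+|\phi|_{N-2}$. By Lemma~\ref{Sob}, $|\partial\phi|_{N-3}\lesssim t^{-5/4+\kappa}$ for $r\le t/2$, and $|\partial\phi|_{N-3}\lesssim p^{-1}\min(1,t^{1/2+\kappa}/q)$ for $r\ge t/2$. The same lemma gives $|S\phi|\lesssim t^{-1/4+\kappa}$.

Let $T_0=\max(8,A)$, so that $|\phi|\le1$ for $t\ge T_0$, and put
\[
\K=\{t\ge T_0,\ r<t,\ \rho\ge t^{2/3}\}.
\]

\subsection{Key estimates for $\psi$}
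The next proposition will be used twice, first with a power weight $\omega$ and then with a logarithmic or constant one.

\begin{proposition}\label{key}
Assume \eqref{boot}. Let $\nu\in\{n-1,n\}$, and let $\omega(t)$ be $C^1$ and nondecreasing with $1\le\omega\lesssim t^\delta$. Suppose that
\begin{equation}\label{hyp}
\begin{aligned}
|\phi|_j&\lesssim\big((tq)^{-1/2-\sigma}+\omega'\big)\omega^{j-1},&&1\le j\le\nu,\\
\|\phi\|_j&\lesssim\big(t^{1/2-\sigma}+t^{3/2}\omega'\big)\omega^{j-1},&&1\le j\le N.
\end{aligned}
\end{equation}
Then on $[2,T)$
\begin{gather}
\|\hZ^I\psi\|_{X_t}\lesssim\epsilon\omega^{|I|}\quad(|I|\le N),\qquad|\psi|_k\lesssim\epsilon p^{-3/2}\omega^k\quad(k\le\nu),\label{conc}\\
|\psi|_n\lesssim\epsilon p^{-13/8}\quad\text{outside }\K.\label{out}
\end{gather}
\end{proposition}

\begin{proof}
Fix $T'<T$, work on $[2,T']$, and let $\M=\sup_{[2,T']}t^{-(N+1)\delta}\|\psi\|_N$. We prove the bounds with $\epsilon+\M$ in place of $\epsilon$, and then show that $\M\lesssim\epsilon$. By Lemma~\ref{Sob},
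\begin{equation}\label{crude}
|\psi|_{n+2}\lesssim\M t^{(N+1)\delta}\min(r^{-1},p^{-3/4}).
\end{equation}
Let $u=Z^I\psi$ with $|I|=k\le n$. From \eqref{KG},
\begin{equation}\label{KGI}
|(-\Box+1-2\alpha\phi)u|\lesssim\sum_{j=1}^k|\phi|_j|\psi|_{k-j}+\big(|\partial\phi|_n+|\phi|_n^2\big)|\psi|_k .
\end{equation}
In particular $|(-\Box+1)u|\lesssim p^{-1+n\delta}|\psi|_n$.

\step1 Estimate outside $\K$. We have
\[
r^2\partial_t^2-t^2\partial_r^2=(r\partial_t-t\partial_r)\frac{x^a}rH_a-r\partial_r+t\partial_t .
\]
For $r\ge t/2$ it follows that $-\Box u=-b\,\partial_r^2u+O(r^{-1}|u|_2)$, where $b=1-t^2/r^2$. Hence, by \eqref{crude},
\begin{equation}\label{ell}
|u-b\,\partial_r^2u|\lesssim\M r^{-13/8},\qquad r\ge t/2 .
\end{equation}
On $r\ge t$ we have $0\le b/r^2\le1/(4t^2)\le1/16$, and so $(1-b\partial_r^2)r^{-13/8}\ge\frac12r^{-13/8}$. Also $b=0$ at $r=t$, and $u\to0$ as $r\to\infty$. The maximum principle on each half-line $r\ge t$, applied to the real components of $u$, gives $|u|\lesssim\M r^{-13/8}$.

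At a point outside $\K$ with $r<t$ and $t\ge T_0$, we have $t-r\le t^{1/3}$. There $|b\,\partial_r^2u|\lesssim\M t^{-5/3+(N+1)\delta}\le\M t^{-13/8}$, and \eqref{ell} applies. The region $r\le t\le T_0$ is covered by \eqref{crude}. This proves \eqref{out} with $\M$ in place of $\epsilon$.

\step2 Estimate in $\K$. Let $k\le\nu$. Fix a ray $x=tv$, which enters $\K$ at $\rho_0=\max(\lambda^2,T_0/\lambda)\ge4$. Let $w=t^{3/2}u$; in this step a prime on $w$, $z_\pm$ or $\phi$ means $\partial_\rho$. By \eqref{box},
\[
w''+(1-2\alpha\phi)w=f:=t^{3/2}\big((-\Box+1-2\alpha\phi)u+\rho^{-2}(\Delta_H+\tfrac34)u\big).
\]
Where $\rho\gtrsim t^{2/3}$, \eqref{crude} gives $t^{3/2}\rho^{-2}|u|_2\lesssim\M\rho^{-9/8}$; to see this, treat $r\le t/2$ and $r\ge t/2$ separately. Put $W_k=t^{3/2}|\psi|_k$. Since $\rho^2\le2tq$, \eqref{dphi} and \eqref{KGI} give in $\K$
\[
|f|\lesssim\rho^{-9/8}(\M+W_k)+\sum_{j=1}^k|\phi|_jW_{k-j},\qquad|\phi'|+\phi^2\lesssim\rho^{-9/8}.
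\]
On $[\rho_0-1,\rho_0]$, Step 1 and the equation give $|w|+|w''|\lesssim\M$. Hence $|w'(\rho_0)|\lesssim\M$ as well. Define
\[
w_\pm=\tfrac12(w\pm iw'),\qquad z_\pm=w_\pm-\tfrac\alpha2\phi\,w_\mp .
\]
As $|\phi|\le1$ in $\K$, the quantity $|z_+|+|z_-|$ is comparable to $|w|+|w'|$. From $w_\pm'=\mp iw_\pm\pm i\alpha\phi(w_++w_-)\pm\frac i2f$ we get
\begin{equation}\label{ode}
z_\pm'=\mp i(1-\alpha\phi)z_\pm+O\big(|f|+\rho^{-9/8}(|z_+|+|z_-|)\big).
\end{equation}
The first term on the right does not change $|z_\pm|$. Let $Y_k$ be the sum of $|z_+|+|z_-|$ over $|I|\le k$, so that $W_k\lesssim Y_k$. Assume that $Y_j\lesssim\M\omega^j$ for $j<k$. By \eqref{hyp}, the sum in the bound for $f$ is $\lesssim\M(\rho^{-1-2\sigma}+\omega'(t))\omega^{k-1}$. Its integral in $\rho$ is $\lesssim\M\omega^k$, because $\mathrm d\rho\le\mathrm dt$. Gronwall's lemma, with the integrable coefficient $\rho^{-9/8}$, gives $Y_k\lesssim\M\omega^k$. Together with Step 1, this shows $|\psi|_k\lesssim\M p^{-3/2}\omega^k$ for $k\le\nu$.

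\step3 Energy estimate. Let $x_k(t)=\sum_{|I|\le k}\|\hZ^I\psi\|_{X_t}$, and assume that $x_j\lesssim(\epsilon+\M)\omega^j$ for $j<k$. Insert \eqref{comm} into the second bound of \eqref{en}, and let $j=|I_1|$. If $j\le\nu$, then \eqref{hyp} and \eqref{short} bound the corresponding term by a constant times
\[
x_k(t)\Big(\omega^{j-1}x_{k-j}(t)+\int_2^t\omega'\omega^{j-1}x_{k-j}\Big)\lesssim x_k(t)(\epsilon+\M)\omega^k .
\]
If $j>\nu$, then $k-j\le\nu$, and Step 2 bounds the term by a constant times
\[
x_k(t)\M\int_2^t(\tau^{-1-\sigma}+\omega')\omega^{k-1}\dd\tau\lesssim x_k(t)\M\omega^k .
\]
Hence $x_k\lesssim(\epsilon+\M)\omega^k$ for all $k\le N$.

\step4 Conclusion. The right side of \eqref{comm} has norm $\lesssim\|\phi\|_N\|\psi\|_N$. By Gronwall's lemma, $\|\psi\|_N\le C(T_1)\epsilon$ for $t\le T_1$, for any fixed $T_1$. With Step 3 this yields $\M\le C(T_1)\epsilon+CT_1^{-\delta}(\epsilon+\M)$. Choosing $T_1$ large, in terms of $N$ and $K$, we get $\M\lesssim\epsilon$.
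\end{proof}

\subsection{Global existence}\label{SSglobal}
By \eqref{boot}, the proposition applies with $\omega=t^\delta$ and $\nu=n$. Thus $G$, like any constant coefficient quadratic form in $\psi$, satisfies
\begin{equation}\label{G}
\begin{gathered}
\big\|p|G|_k\big\|\lesssim\epsilon^2t^{-1/2+k\delta}\quad(k\le N),\qquad|G|_k\lesssim\epsilon^2p^{-3}t^{k\delta}\quad(k\le n),\\
|G|_n\lesssim\epsilon^2p^{-13/4}\quad\text{outside }\K .
\end{gathered}
\end{equation}
Apply \eqref{wave} to $-\Box Z^I\phi=Z^IG$. This gives the first two lines of \eqref{boot} with $C_NK+C\epsilon^2$ in place of $A$. For $|I|\le n$, split $Z^I\phi$ into a free wave and a solution with zero data. Then \eqref{free} and Lemma~\ref{Kir}(i), with $a=k\delta$, give the third line with the same constant. Here $C_N$ does not depend on $A$. So \eqref{boot} is strictly improved if $A>2C_NK$ and $\epsilon_0$ is small. The solution is therefore global, and \eqref{boot}, \eqref{dphi}, \eqref{out} and \eqref{G} hold for all $t\ge2$.

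Since $\|G\|_{H^N}$ is integrable in time, Duhamel's formula gives the scattering of $\phi$. To bound $\|\psi\|_{H^N}$, take a word $I$ of translations in \eqref{comm}. The terms with $|I_1|\le n$ are handled by \eqref{dphi} and \eqref{short}. The others have norm $\lesssim\|\partial\phi\|_N\sup_x|\psi|_n\lesssim\epsilon t^{-5/4}$. Induction on $|I|$ gives $\|\partial^I\psi\|_{X_t}\lesssim\epsilon$.

\subsection{Asymptotics of the density}
Take $u=\psi$ in \eqref{ode}. The error is then $O(\epsilon\rho^{-9/8})$. With $\Theta=\int_{\rho_0}^\rho\phi\dd\rho'$, we obtain continuous functions $c_\pm=O(\epsilon)$ on $B$ such that
\begin{equation}\label{c}
w_\pm=e^{\mp i(\rho-\alpha\Theta)}c_\pm+O(\epsilon\rho^{-1/8})\quad\text{in }\K .
\end{equation}
By \eqref{xd}, the Dirac equation reads $\partial_\rho\psi+\rho^{-1}\mathcal L\psi=-i\Lambda(1-\phi V)\psi$. So $iw'=\Lambda w+o(1)$ on each ray, that is, $w_\pm=P_\pm w+o(1)$. Hence $\Lambda c_\pm=\pm c_\pm$. Since $\gamma^0\Lambda$ is Hermitian and $\{\gamma^0,\Lambda\}=2\lambda$, it follows that $\bar c_+c_-=0$ and $|c_\pm|^2=\pm\lambda\,\bar c_\pm c_\pm$. Define
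\[
\Q=\lambda^{-1}(|c_+|^2-|c_-|^2)1_B,\qquad D_\infty=t^{-3}\Q(x/t).
\]
The function $\Q$ is continuous on $\R^3$, and
\begin{equation}\label{D0}
|D-D_\infty|\lesssim\epsilon^2p^{-3-1/12}.
\end{equation}
In $\K$ this follows from \eqref{c} and $\rho\ge t^{2/3}$. Outside $\K$ it follows from \eqref{out} and $|\Q|\lesssim\epsilon^2\rho/t$. We set
\[
\mu=0\quad\text{if }\alpha\Q\equiv0,\qquad\mu=\epsilon^2\quad\text{otherwise}.
\]

\begin{lemma}\label{dens}
For $|J|\le n-1$, the function $L^JD_\infty$ is continuous on $\{t>0\}$ and is $O(\epsilon^2t^{-3})$, and $|L^J(D-D_\infty)|\lesssim\epsilon^2p^{-3-\kappa}$ for $r\le t$. For $|J|\le N-1$,
\[
|\alpha|\int_2^t\|pL^JD\|\lesssim\epsilon^2t^{1/2-\kappa}+\mu t^{1/2}.
\]
\end{lemma}

\begin{proof}
For $T\ge4$ let $D_T(t,x)=T^3D(Tt,Tx)$; this rescaling commutes with each $L$. Let $\chi\in C_c^\infty(\{\frac12<t<4\})$ equal $1$ near $\mathcal O=\{1\le t\le2,\ r\le2t\}$, and let $f=\chi(D_{2T}-D_T)$. By \eqref{D0}, $f$ is $O(\epsilon^2T^{-1/12})$ in $L^\infty$ and in $L^2$. By \eqref{G}, $L^Jf$ is $O(\epsilon^2T^{N\delta})$ in $L^2$ for $|J|\le N$, and in $L^\infty$ for $|J|\le n$. Since $-\frac1{12N}+N\delta=-\kappa$, Lemma~\ref{Int} shows that $L^Jf$ is $O(\epsilon^2T^{-\kappa})$ in $L^2$ for $|J|\le N-1$, and in $L^\infty$ for $|J|\le n-1$.

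Summing over $T,2T,4T,\dots$, we get the same bounds for $L^J(D_T-D_\infty)$ on $\mathcal O$. Taking $T=4$ shows that $L^JD_\infty$ is $O(\epsilon^2)$ on $\mathcal O$ in the respective norms. The pointwise claims follow by scaling back. Also
\[
\int_T^{2T}\|pL^JD\|_{L^2(r\le2t)}\dd t\lesssim T^{1/2}\|L^JD_T\|_{L^2(\mathcal O)}.
\]
Finally, \eqref{out} gives $\|pL^JD\|_{L^2(r\ge2t)}\lesssim\epsilon^2t^{-5/8+\kappa}$. Summation over dyadic $T$ finishes the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T1}}
Let $\Phi=\mathcal R(D_\infty1_{t>0})$. It is homogeneous of degree $-1$ and vanishes for $r>t$. For $r<t$, Kirchhoff's integral only involves values of $D_\infty$ away from the origin, and it commutes with Lorentz transformations. Hence $L^J\Phi=\mathcal R(1_{t>0}L^JD_\infty)$ is continuous there for $|J|\le n-1$, and it is $O(\epsilon^2p^{-1})$ by Lemma~\ref{Kir}(ii). Put $U=\rho\Phi$. The fields $H_a$ span the tangent spaces of $B$, so $U\in C^2(B)$. By \eqref{box},
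\begin{equation}\label{Ueq}
(-\Delta_H-1)U=\lambda^{-3}\Q,\qquad|LU|\lesssim\lambda^{-1}.
\end{equation}

\begin{lemma}\label{phi}
For $|J|\le n-1$ and $r\ne t$,
\begin{equation}\label{phi1}
|L^J(\phi-\alpha\Phi)|\lesssim\min\big(p^{-1},(tq)^{-1/2-\sigma}\big).
\end{equation}
Moreover $\|\phi\|_N\lesssim t^{1/2-\kappa}+\mu t^{1/2}$, and $\|\phi\|_N\lesssim1$ if $\alpha=0$.
\end{lemma}

\begin{proof}
The Dirac equation gives the axial current identity
\[
i\bar\psi\gamma^5\psi=\tfrac12\partial_\mu(\bar\psi\gamma^\mu\gamma^5\psi)+i\phi\bar\psi V\gamma^5\psi .
\]
Following the treatment of sources in divergence form in \cite{Ka}, let $\Xi^\mu$ solve $-\Box\Xi^\mu=\frac\beta2\bar\psi\gamma^\mu\gamma^5\psi$ with zero data at $t=2$. As in \S\ref{SSglobal}, $\Xi$ satisfies the first two lines of \eqref{boot}, hence also \eqref{dphi}. So $\partial_\mu\Xi^\mu$ is bounded in $\|\cdot\|_N$, and its derivatives $L^J\partial_\mu\Xi^\mu$ obey the bound in \eqref{phi1}. The function $\tilde\phi=\phi-\partial_\mu\Xi^\mu$ solves
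\[
-\Box\tilde\phi=\alpha D+F,\qquad F=i\beta\phi\bar\psi V\gamma^5\psi .
\]
When at most $N$ fields act on this cubic term, at most one factor receives more than $n$ of them. The bounds of \S\ref{SSglobal} therefore give
\begin{equation}\label{cubic}
|F|_n\lesssim\epsilon^2p^{-7/2},\qquad\big\|p|F|_{N-1}\big\|\lesssim\epsilon^2t^{-5/4}.
\end{equation}
Apply the conformal estimate in \eqref{wave} to $L^J\tilde\phi$, $|J|\le N-1$, and use Lemma~\ref{dens}. This proves the $L^2$ bounds for Lorentz words. Words containing a translation are controlled by $\|\partial\phi\|_N$.

For $|J|\le n-1$, the difference $L^J(\tilde\phi-\alpha\Phi)$ is the sum of a free wave and
\[
\mathcal R\big(1_{t\ge2}L^J(\alpha D-\alpha D_\infty+F)\big)-\alpha\mathcal R\big(1_{0<t<2}L^JD_\infty\big).
\]
The free wave obeys \eqref{free}. The first term above is $O(p^{-1}q^{-\kappa})$ by Lemma~\ref{dens}, \eqref{G}, \eqref{cubic} and Lemma~\ref{Kir}(i). The second is $O(p^{-1})$, and by Huygens' principle it vanishes unless $0\le t-r\le4$. Since $p^{-1}q^{-\kappa}\lesssim(tq)^{-1/2-\sigma}$, we obtain \eqref{phi1}.
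\end{proof}

By Lemma~\ref{phi} and \eqref{dphi},
\begin{equation}\label{phi2}
|\phi|_{n-1}\lesssim\min\big(t^{-1},\ (tq)^{-1/2-\sigma}+\mu t^{-1}\big).
\end{equation}
Hence \eqref{hyp} holds with $\nu=n-1$ and $\omega=1+\mu\log t$. Proposition~\ref{key} now gives
\begin{equation}\label{sharp}
\begin{aligned}
\|\hZ^I\psi\|_{X_t}&\lesssim\epsilon(1+\mu\log t)^{|I|},&&|I|\le N,\\
|\psi|_k&\lesssim\epsilon p^{-3/2}(1+\mu\log t)^k,&&k\le n-1 .
\end{aligned}
\end{equation}
This contains \eqref{upper}. Finally, $\partial_\rho(\Theta-\alpha U\log t)=\phi-\alpha\Phi=O(\rho^{-1-2\sigma})$. So $\Theta-\alpha U\log t$ converges, locally uniformly on $B$, to some $\theta(v)$. By \eqref{c}, \eqref{profile} holds with $a_\pm=e^{\pm i\alpha\theta}c_\pm$. This proves Theorem~\ref{T1}. Note that the solution is balanced if and only if $\Q\equiv0$.\qed

\section{Proof of Theorem~\ref{T2}}\label{S4}

In this section $o(\cdot)$ and $O(\cdot)$ may depend on the solution. Write $\ell=\log t$. For a pair $b=(b_\pm)$ in $L^2(B;\C^4)$ let
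\[
\Psi[b]=t^{-3/2}\sum_\pm e^{\mp i\vartheta}b_\pm(x/t)\,1_{r<t}.
\]
Then $\|\Psi[b]\|\le\|b_+\|_{L^2}+\|b_-\|_{L^2}$, and
\begin{equation}\label{orth}
\|\Psi[b](t)\|^2\to\|b_+\|_{L^2}^2+\|b_-\|_{L^2}^2 .
\end{equation}
Indeed, by density we may take $b_\pm\in C_c^\infty(B\setminus\{0\})$. Then the cross term is $O(\ell/t)$, after one integration by parts against $e^{2it\sqrt{1-|v|^2}}$.

\subsection{Asymptotics of the commuted spinor}
Let $U_Z=ZU$ if $Z$ is a Lorentz field, and $U_Z=0$ if $Z$ is a translation. For a word $Z^I=Z_1\cdots Z_k$ put
\[
b^I_\pm=(\pm i\alpha^2)^k\,U_{Z_1}\cdots U_{Z_k}\,a_\pm .
\]

\begin{proposition}\label{asym}
If $\alpha\ne0$ and $|I|=k\le N$, then $\|\hZ^I\psi-\ell^k\Psi[b^I]\|=o(\ell^k)$.
\end{proposition}

\begin{proof}
For $k=0$, use \eqref{profile} and dominated convergence on $B$, and use \eqref{out} for $r\ge t$. Now let $k\ge1$ and assume the claim for shorter words.

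\step1 The source. By \eqref{phi2}, Lemma~\ref{phi} and \eqref{sharp}, the terms of \eqref{comm} with $|I_1|\ge2$ are $O(\ell^{k-2}/t)$ in $L^2$. The other terms are $(Z_j\phi)V\hZ^{I_j}\psi$, where $I_j$ is $I$ without its $j$-th letter. Since $|Z_j\phi|\lesssim t^{-1}$, we may replace $\hZ^{I_j}\psi$ by $\ell^{k-1}\Psi[b^{I_j}]$. By \eqref{phi1} and \eqref{dphi}, $t(Z_j\phi-\alpha U_{Z_j}/\rho)$ is bounded for $r<t$ and tends to zero on each ray. Also $\sum_jU_{Z_j}b_\pm^{I_j}=\mp ik\alpha^{-2}b_\pm^I$. Dominated convergence gives, in $L^2$,
\begin{equation}\label{src}
\Dp\hZ^I\psi=F[b^I]+o(\ell^{k-1}/t),\qquad F[b]:=\frac{k\ell^{k-1}}{\alpha\rho}V\Psi[(\mp ib_\pm)] .
\end{equation}

\step2 An approximate solution. Let $\eta>0$. By \eqref{Ueq}, $\lambda b^I$ is bounded. So we can choose $b_\pm\in C_c^\infty(B)$ with $P_\pm b_\pm=b_\pm$ and $\|\lambda(b_\pm-b_\pm^I)\|_{L^2}\le\eta$. Set $R_\pm=t^{-3/2}\ell^kb_\pm$ and
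\[
Y_\pm=\pm\alpha^2\ds(U\ell)R_\pm-i\ds R_\pm-\frac{\alpha U}\rho VR_\pm\pm\frac{ik}{\alpha\ell\rho}VR_\pm .
\]
For any $R$ we have
\begin{equation}\label{conj}
\Dp(e^{\mp i\vartheta}R)=e^{\mp i\vartheta}\big((1\mp\Lambda)R\pm\alpha^2\ds(U\ell)R-i\ds R-\phi VR\big).
\end{equation}
On the support of $b$ we have $\rho\sim t$ and $\phi=\alpha U/\rho+O(t^{-1-2\sigma})$. Therefore, in $L^2$,
\[
\Dp\sum_\pm e^{\mp i\vartheta}R_\pm=F[b]+\sum_\pm e^{\mp i\vartheta}Y_\pm+O(\ell^kt^{-1-2\sigma}).
\]

We claim that $P_\pm Y_\pm=0$. By \eqref{xd}, $\{\ds h,\Lambda\}=2\partial_\rho h$ for scalar $h$. Hence $P_\pm\ds(U\ell)P_\pm=\pm U\rho^{-1}P_\pm$. Since $\gamma^5$ anticommutes with $\Lambda$, we have $P_\pm VP_\pm=\alpha P_\pm$. Next, $\ds\Lambda=-\Box\rho=3/\rho$, so
\[
\pm\ds R_\pm=\ds(\Lambda R_\pm)=(3\rho^{-1}+2\partial_\rho-\Lambda\ds)R_\pm .
\]
This gives $P_\pm\ds R_\pm=\pm(\partial_\rho+\frac3{2\rho})R_\pm=\pm k(\ell\rho)^{-1}R_\pm$. Thus the first and third terms of $P_\pm Y_\pm$ cancel, and so do the second and fourth.

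Consequently $(1\mp\Lambda)Y_\pm=2Y_\pm$. As $U\in C^2$, we also have $|Y_\pm|+t|\partial Y_\pm|=O(t^{-5/2}\ell^{k+1})$. By \eqref{conj}, the function $\psi^{\rm app}=\sum_\pm e^{\mp i\vartheta}(R_\pm-\frac12Y_\pm)$ satisfies
\[
\|\Dp\psi^{\rm app}-F[b]\|=O(t^{-1-\sigma}),\qquad\|\psi^{\rm app}-\ell^k\Psi[b]\|=o(1).
\]

\step3 Conclusion. Since $\rho^{-1}=\lambda/t$, we have $\|F[b^I]-F[b]\|\le C\eta\ell^{k-1}/t$, with $C$ independent of $\eta$. Apply the first bound of \eqref{en} to $\hZ^I\psi-\psi^{\rm app}$ and use \eqref{src}. We get
\[
\limsup_{t\to\infty}\ell^{-k}\|\hZ^I\psi-\ell^k\Psi[b^I]\|\le C'\eta ,
\]
with $C'$ independent of $\eta$. Let $\eta\to0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T2}}
\step1 The limit. If $\alpha=0$, both sides of \eqref{limit} vanish, by \eqref{sharp}. Let $\alpha\neq0$. The terms of $E_k$ involving $\phi$, the terms of order less than $k$, and the differences $Z^I\psi-\hZ^I\psi$ are $O(\ell^{k-1})$. Moreover $\sum_{|I|=k}|b^I_\pm|^2=\alpha^{4k}|LU|^{2k}|a_\pm|^2$. So \eqref{limit} follows from Proposition~\ref{asym} and \eqref{orth}.

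\step2 Proof of (i). Let $O=\{v\in B:\Q\ne0\}$. This set is open and nonempty, and $|a_+|+|a_-|>0$ on it. We claim that $|LU|$ does not vanish identically on $O$. Otherwise $U$ is locally constant on $O$. By \eqref{Ueq}, the continuous function $\lambda^{-3}\Q$ equals $-U$ on $O$, so it is locally constant wherever it is nonzero. As $B$ is connected, it is a nonzero constant. This is impossible, since it tends to zero at $\partial B$. Hence the limit \eqref{limit} is positive.

In particular $U\not\equiv0$. By Fatou's lemma, $\liminf t^{-1}\|\phi\|^2\ge\alpha^2\int_B\lambda^2U^2\dd v>0$. The matching upper bound is in Lemma~\ref{phi}.

Suppose that $\psi$ scatters in $L^2$. By stationary phase and density (see, e.g., \cite[Section 3]{ChoLee}), a free Dirac field with $L^2$ data equals $t^{-3/2}\sum_\pm e^{\mp i\rho}d_\pm(x/t)+o(1)$ in $L^2$, for some $d_\pm=P_\pm d_\pm\in L^2(B)$. Compare with the case $k=0$ of Proposition~\ref{asym} and apply $P_\pm$. This gives $e^{\pm i\alpha^2U\ell}a_\pm\to d_\pm$ in $L^2_{\rm loc}(B)$. Comparing $\ell$ with $\ell+s$, we find $(e^{\pm i\alpha^2Us}-1)a_\pm=0$ for all $s$. So $U=0$ on $O$, contrary to the claim.

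\step3 Proof of (ii). Now $\mu=0$, so \eqref{sharp} gives $\|\hZ^I\psi\|_{X_t}\lesssim\epsilon$ for $|I|\le N$. Let $\chi$ be a free Dirac field with $\|\chi\|=1$. Then $\|\chi\|_{X_t}\lesssim1$ by \eqref{en}. For $s<t$,
\[
\big|\langle\chi,\hZ^I\psi\rangle(t)-\langle\chi,\hZ^I\psi\rangle(s)\big|\le\int_s^t\!\!\int|\bar\chi\,\hZ^I(\phi V\psi)|\lesssim\epsilon s^{-\sigma}.
\]
Here we used \eqref{phi2} and \eqref{short} when at most $n-1$ fields fall on $\phi$, and $\|\phi\|_N\lesssim t^{1/2-\kappa}$ with \eqref{sharp} otherwise. Take the supremum over $\chi$. It shows that $\hZ^I\psi(t)$, pulled back by the free flow, is Cauchy in $L^2$. Words of spatial translations give scattering in $H^N$. The bound on $\|\phi\|_N$ for $\alpha=0$ is in Lemma~\ref{phi}.

\step4 The bound on $\|\phi\|_{N-1}$. Let $V=I_4$, let the solution be balanced, and put $W=1-\phi$. Then $\ds\psi=-iW\psi$, and \eqref{xd} gives $S\psi=-iW\slashed x\psi-\mathcal L\psi$. With $h^\mu=\operatorname{Re}(i\bar\psi\gamma^\mu\mathcal L\psi)$, this implies
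\[
SD=-2\operatorname{Re}(\bar\psi\mathcal L\psi),\qquad\operatorname{Re}(i\bar\psi\gamma^\mu S\psi)=x^\mu WD-h^\mu .
\]
Since $\ds S=(S+1)\ds$, the left side of the second identity has divergence $(W+SW)D$. The right side has divergence $(S+4)(WD)-\partial_\mu h^\mu$. Hence $W(S+3)D=\partial_\mu h^\mu$, and
\[
-\Box(S+1)\phi=(S+3)D=\partial_\mu h^\mu+\phi(S+3)D .
\]
Both $h^\mu$ and $(S+3)D$ are constant coefficient bilinear expressions in $\psi$ and $L^{\le1}\psi$. So $\|h\|_{N-1}\lesssim t^{-5/4}$ and, as in \eqref{cubic}, $\|p|\phi(S+3)D|_{N-2}\|\lesssim t^{-5/4}$.

Let $\Xi^\mu$ now solve $-\Box\Xi^\mu=h^\mu$ with zero data. The energy estimate bounds $\|\partial\Xi\|_{N-1}$. Both estimates of \eqref{wave}, commuted $N-2$ times, bound $\|(S+1)\phi-\partial_\mu\Xi^\mu\|_{N-1}$. Thus $\|(S+1)\phi\|_{N-1}\lesssim1$.

For $|J|\le N-1$ let $f(t,v)=t(L^J\phi)(t,tv)$, $v\in\R^3$. Then
\[
\|\partial_tf\|_{L^2_v}=t^{-3/2}\|L^J(S+1)\phi\|\lesssim t^{-3/2},\qquad\|f\|_{L^2_v}=t^{-1/2}\|L^J\phi\|\lesssim t^{-\kappa}.
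\]
Integrating from infinity gives $\|f\|_{L_v^2}\lesssim t^{-1/2}$, that is, $\|L^J\phi\|\lesssim1$. Words containing a translation are controlled by $\|\partial\phi\|_N$. This proves Theorem~\ref{T2}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

\step1 Openness. By \eqref{D0}, $t^3D(t,tv)\to\Q(v)$ uniformly in $v$ and in the data. For fixed $t$ the left side depends continuously on the data. Hence so does $\Q$, and the set where $\Q\not\equiv0$ is open.

\step2 A necessary condition for balance. Since $\|G\|$ is integrable in time, $\mathcal E_\infty=\lim\frac12\|\partial\phi\|^2$ exists. We claim that balanced solutions satisfy
\begin{equation}\label{HE}
\mathcal H=\mathcal E_\infty .
\end{equation}
By the Dirac equation, $\mathcal H=\langle\psi,i\partial_t\psi\rangle+\frac12\|\partial\phi\|^2$. For a balanced solution $|\psi|_1\lesssim\epsilon p^{-3/2}$, by \eqref{sharp}. Since $\partial_t=\lambda\partial_\rho-\rho^{-2}x^aH_a$, on each ray
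\[
t^{3/2}i\partial_t\psi=\lambda(w_+-w_-)+o(1)=\sum_\pm\pm\lambda e^{\mp i\vartheta}a_\pm+o(1).
\]
The left side is uniformly bounded and $\vartheta\to\infty$ continuously, so $\lambda a_\pm$ are bounded. Dominated convergence and \eqref{out} give $\psi=\Psi[a]+o(1)$ and $i\partial_t\psi=\Psi[(\pm\lambda a_\pm)]+o(1)$ in $L^2$. Polarizing \eqref{orth}, we obtain
\[
\langle\psi,i\partial_t\psi\rangle\to\int_B\lambda(|a_+|^2-|a_-|^2)\dd v=0 .
\]
This proves \eqref{HE}. In particular, data with $\mathcal H<0$ are not balanced.

\step3 Density. It suffices to approximate balanced data with $\psi_0\neq0$ by data violating \eqref{HE}. The free Dirac Hamiltonian has square $1-\Delta$, and $\|\psi(t)\|=\|\psi_0\|$. Therefore $\|\partial_t\psi(T)\|\ge(1-C/T)\|\psi_0\|$. For large $T$ we can thus choose $\chi\in C_c^\infty(\R^3;\C^4)$ with
\[
\|\chi\|=1,\qquad\operatorname{Re}\langle\chi,i\partial_t\psi(T)\rangle\ge\tfrac12\|\psi_0\| .
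\]
Let $(\psi^\eta,\phi^\eta)$ be the solution with data $(\psi(T)+\eta\chi,\phi(T),\partial_t\phi(T))$ at time $T$. For small $\eta>0$ it exists back to $t=2$. Its data there lie in $\mathcal U$ and converge to the given data as $\eta\to0$. Evaluating the Hamiltonian at time $T$ gives
\begin{equation}\label{dH}
\mathcal H^\eta-\mathcal H\ge\eta\|\psi_0\|-C(\chi)\eta^2 .
\end{equation}

For $t\ge T$ let $d(t)=\sup_{[T,t]}\|\psi^\eta-\psi\|$. Theorem~\ref{T1} applies to both solutions, so $\|p(G^\eta-G)\|\lesssim\epsilon_0t^{-1/2}d$. By \eqref{wave}, $\|\phi^\eta-\phi\|\lesssim\epsilon_0t^{1/2}d$. Since $\mathcal D_{\phi^\eta}(\psi^\eta-\psi)=(\phi^\eta-\phi)V\psi$, \eqref{en} gives
\[
d(t)\le\eta+C\epsilon_0^2\int_T^td(s)\frac{\mathrm ds}s .
\]
We may assume that $C\epsilon_0^2\le\frac14$, and then $d\le\eta(t/T)^{1/4}$. Consequently
\[
\|\partial(\phi^\eta-\phi)(t)\|\lesssim\int_T^\infty s^{-3/2}d(s)\dd s\lesssim\eta T^{-1/2}.
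\]
So $|\mathcal E_\infty^\eta-\mathcal E_\infty|\le C\eta T^{-1/2}$, with $C$ independent of $T$, $\chi$ and $\eta$. Fix $T$ so large that $CT^{-1/2}\le\frac12\|\psi_0\|$. By \eqref{HE} and \eqref{dH}, $\mathcal H^\eta>\mathcal E^\eta_\infty$ for all small $\eta>0$. These solutions are not balanced, and the proof is complete.\qed

\end{document}
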